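\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\YY}{\mathscr{Y}}
\newcommand{\AL}{\mathscr{A}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sct}{\mathrm{sc}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\mathrm{tr}}
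\newcommand{\Wh}{\mathsf{Wh}_\psi}
\newcommand{\vep}{\varepsilon}
\newcommand{\wt}[1]{\overline{#1}}

\begin{document}

\title[Generalized Whittaker functionals of theta representations]{Generalized Whittaker functionals of theta representations for unramified covering groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F70; Secondary 22E50}
\keywords{Covering groups, theta representations, Whittaker functionals, local character expansion, generalized Springer correspondence, endoscopy}

\begin{abstract}
We study theta representations of tame Brylinski--Deligne covers of unramified $p$-adic groups. The group need not be split, and the cover need not be saturated or persistent. For large $p$ we compute every coefficient of the local character expansion, and hence the dimension of the space of generalized Whittaker functionals for every maximal rational orbit. The answer is given by the generalized Springer correspondence, and the proof uses ramified endoscopic groups. For ordinary Whittaker functionals we obtain an exact formula for every $p$ prime to the degree. We then list the distinguished theta representations of all absolutely simple simply-connected unramified groups, in all tame degrees.
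\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $F$ be a $p$-adic field containing $\mu_n$, with $p\nmid n$. Let $\wt G$ be an $n$-fold Brylinski--Deligne cover \cite{BD} of a reductive group over $F$. Its theta representations $\Theta=\Theta(\wt G,\chi)$ are the counterparts of the trivial representation. Unlike the trivial representation, they can carry Whittaker functionals. One calls $\Theta$ \emph{distinguished} if the space $\Wh(\Theta)$ of these functionals is a line.

Kazhdan and Patterson \cite{KP} computed $\dim\Wh(\Theta)$ for their covers of $\mathrm{GL}_r$. For split groups, Gao \cite[Theorem 1.1]{Gao1} placed it between two numbers of Weyl orbits. He also studied the distinguished cases in types $A_r$ (for $n\le r+2$), $B_r$, $C_r$ and $G_2$. The two bounds agree for the so-called saturated covers, and more generally for persistent ones; see \cite{Gao2,GGK}. For other covers the dimension depends on the relative position of $\chi$ and $\psi$, as it does for the Weil representation.

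If $n$ is small compared with the rank, then $\Wh(\Theta)=0$, and one asks the same question for other nilpotent elements $e$. Let $c_\Theta(e)$ be the coefficient of the orbit of $e$ in the local character expansion \cite{Li}. Suppose that $c_\Theta$ vanishes on all other orbits having $e$ in their closure. Then $c_\Theta(e)$ is the dimension of the space of generalized Whittaker functionals attached to $e$, by M{\oe}glin--Waldspurger \cite{MW} and Patel \cite{Pat}.

For persistent covers of split groups, Gao and Tsai \cite[Conjecture 2.5]{GT} predicted the largest orbit and its coefficient. The geometric orbit was determined for large $p$ by Karasiewicz, Okada and Wang \cite{KOW}. The coefficient was computed for $\mathrm{GL}_r$ in \cite{Cai,GLT}, and for certain orbits that are regular in a Levi subgroup by Gao and Wang \cite{GaWa}, who also found that the prediction needs modification. All these works concern split groups.

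Here we determine the function $c_\Theta$ for all unramified groups and all their unramified covers. The main difficulty lies in the covers that are not saturated. For these, the parahoric restrictions of $\Theta$ are in general not combinations of Deligne--Lusztig characters, and ordinary Springer representations do not suffice.

\subsection{Main results}
The notation is explained in \S\ref{S:setup} and \S\ref{S:hom}. Let $\sigma$ be the Frobenius action on the cocharacter lattice $Y$, and put
$$\Omega=\big((Y^{\sct}\cap Y_{Q,n})/Y_{Q,n}^{\sct}\big)^\sigma .$$
A cover of a split group is saturated exactly when $\Omega=1$. There is a finite set $\YY$, which is a point if $G$ is simply-connected. Each $y\in\YY$ gives an alcove $C_y$ with a group of symmetries $\Omega_y\simeq\Omega$. Each $a\in\Omega_y$ gives an explicitly graded permutation module $E_{y,a}=\bigoplus_D E_{y,a}^D$ of an affine Weyl group. Finally, $[E:e]$ is the pairing \eqref{E:pair} of $E$ with the generalized Springer representations attached to $e$.

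We call $p$ \emph{large} if it exceeds a constant depending on the root datum and on the ramification index of $F$ over $\mathbf Q_p$.

\begin{thm}\label{T:1}
Let $\Theta$ be an unramified theta representation of an arbitrary unramified covering group, and let $p$ be large. If $e$ is a nilpotent element whose orbit has dimension $D$, then
$$c_\Theta(e)=\frac1{|\Omega|}\sum_{y\in\YY}\ \sum_{a\in\Omega_y}\,[E_{y,a}^D:e].$$
The largest $D$ for which a nonzero coefficient occurs is the maximum of $\#\{\alpha\in\Phi:\kappa(\alpha^\vee)\ne1\}$ over the $\sigma$-invariant characters $\kappa$ of $Y^{\sct}/Y^{\sct}_{Q,n}$.
\end{thm}

The theorem determines the maximal rational orbits of $\Theta$ and the dimensions of the corresponding generalized Whittaker spaces. Only the terms with $a\ne1$ depend on $\chi$.

For regular orbits we do not need $p$ to be large. Let $\rho$ be the half sum of the positive coroots, and put $\AL_y=(\rho+Y^{\sct})^\sigma\cap C_y$.

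\begin{thm}\label{T:2}
For every $p\nmid n$ and every unramified generic character $\psi$,
$$\dim\Wh(\Theta)=\frac1{|\Omega|}\sum_{y\in\YY}\ \sum_{a\in\Omega_y}\tau_{y,a}\cdot\#\{x\in\AL_y:ax=x\},$$
where the roots of unity $\tau_{y,a}$ are given by \eqref{E:tau}.
\end{thm}

For split groups, Gao's lower bound is the number of free orbits of the groups $\Omega_y$ on the sets $\AL_y$, and his upper bound is the number of all orbits. The fact that $\tau_{y,a}$ is the same at all fixed points of $a$ leads to the following classification.

\begin{thm}\label{T:3}
Let $G$ be unramified, absolutely simple and simply-connected, with Coxeter number $h$. Let $Q=1$ on short coroots, and let $p\nmid n$. Some twist of $\chi$ by a character of $\Omega$ gives a distinguished theta representation exactly in the cases below. The last column counts such twists.
\begin{center}
\begin{tabular}{lll}
$G$ & $n$ & number of twists\\ \hline
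simply-laced, split or not & $h,\ h+1$ & $1,\ 1$\\
$\mathrm{SL}_2$ & $4,\ 6$ & $2,\ 1$\\
$\mathrm{SL}_3$ & $6$ & $2$\\
$D_r$ or ${}^2D_r$, $r\ge3$ & $2r$ & $|\Omega|/2$, but $3$ for split $D_4$\\
$B_r$, $r\ge3$ & $2r+1,\ 2r+2$ & $1,\ 1$\\
$B_4$ & $12$ & $1$\\
$C_r$, $r\ge2$ & $2r+1,\ 4r-2,\ 4r,\ 4r+2$ & $1,\ 1,\ 2,\ 1$\\
$F_4$ & $13,\ 18$ & $1,\ 1$\\
$G_2$ & $7,\ 12$ & $1,\ 1$
\end{tabular}
\end{center}
\end{thm}

In the range treated by \cite[Theorem 1.2]{Gao1} this agrees with the list there, except that the $12$-fold cover of $\mathrm{Spin}_9$ has to be added; see \S\ref{S:BC}.

Our method builds on the following work. Reading the expansion from parahoric subgroups is due to Barbasch--Moy \cite{BM}, Waldspurger \cite{Wal2} and DeBacker \cite{DeB1,DeB2}, and it was applied to theta representations in \cite{KOW}. Proposition \ref{P:finite} is a form of a result of Bonnaf\'e \cite{Bon}. The transfer of nilpotent orbital integrals was studied for classical groups by Assem \cite{Ass} and Waldspurger \cite{Wal2}. Computations related to \S\ref{S:hom} appear in \cite{KV,AFV}. We do not treat ramified groups or the case $p\mid n$, and Theorem \ref{T:1} is not proved for small $p$.

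Theorem \ref{T:2} is proved in \S\ref{S:Wh}, Theorem \ref{T:1} in \S\S\ref{S:fin}--\ref{S:proof}, and Theorem \ref{T:3} in \S\ref{S:dist}.

\section{Basic set-ups}\label{S:setup}

\subsection{Structural facts}
Let $O$, $\varpi$ and $k=\mathbf F_q$ be the ring of integers, a uniformizer and the residue field of $F$. Let $\breve F\supset\breve O$ be the completed maximal unramified extension, with Frobenius $\Fr$. Let $G$ be a connected reductive group over $O$, with Borel subgroup $TU$. Write $Y$, $\Phi$, $W$ for the absolute cocharacter lattice, root system and Weyl group. Let $Y^{\sct}$ be the coroot lattice and $P$ the coweight lattice.

Let $\wt G$ be a Brylinski--Deligne cover of $G(F)$, with quadratic form $Q$ and bilinear form $B_Q$. We call it \emph{unramified} if $p\nmid n$ and a splitting over $G(O)$ is fixed; we always assume this. Pro-$p$ subgroups then split uniquely. Put
$$n_\alpha=\frac n{\gcd(n,Q(\alpha^\vee))},\qquad Y_{Q,n}=\{y:B_Q(y,Y)\subset n\Z\},\qquad Y^{\sct}_{Q,n}=\sum_\alpha\Z n_\alpha\alpha^\vee.$$
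Since $B_Q(y,\alpha^\vee)=\alpha(y)Q(\alpha^\vee)$, we have $\alpha(Y_{Q,n})\subset n_\alpha\Z$.

The reduced apartments over $\breve F$ and $F$ are $A=Y^{\sct}\otimes\R$ and $A^\sigma$. Let $W_{\rm a}=Y^{\sct}\rtimes W$. For $x\in A$, let $W_x$ be its stabilizer in $W_{\rm a}$ and let $\Phi_x=\{\alpha:\alpha(x)\in\Z\}$. The group $W_{\rm a}^\sigma$ acts on $\XX=Y^\sigma/Y_{Q,n}^\sigma$. Let $\YY\subset Y^\sigma$ represent the orbits. We use the same letter for $y\in Y$ and its projection to $P\subset A$.

For $y\in Y^\sigma$, the group $W[y]=\{w\in W_{\rm a}:wy-y\in Y^{\sct}_{Q,n}\}$ is an affine reflection group with alcove
$$C_y=\{x\in A:\ 0<\alpha(x-y)<n_\alpha\text{ for all }\alpha>0\}.$$
The stabilizer of $y\in\XX$ in $W_{\rm a}^\sigma$ is $W[y]^\sigma\rtimes\Omega_y$, where $\Omega_y\simeq\Omega$ is the subgroup preserving $C_y$.

\subsection{Theta representations}
Let $\chi$ be an unramified genuine character of $Z(\wt T)$. Let $i(\chi)$ be the corresponding irreducible representation of $\wt T$, and $I(\chi)$ the normalized principal series. On $\wt{T(O)}$, the space $i(\chi)$ is a sum of distinct characters $\theta_y$ with $y\in\XX$. Here $\theta_0$ is trivial on the splitting of $T(O)$, and $\theta_y$ is its translate by $y$.

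\begin{dfn}
Let $\mathrm{ht}$ be the linear form on $Y^{\sct}_{Q,n}$ with $\mathrm{ht}(n_\alpha\alpha^\vee)=1$ for all simple $\alpha$. We call $\chi$ \emph{exceptional} if
\begin{enumerate}
\item[(a)] $|\chi(\lambda(\varpi))|=q^{-\mathrm{ht}(\lambda)}$ for all $\lambda\in(Y^{\sct}_{Q,n})^\sigma$, and
\item[(b)] $i(\chi)$ induces reducibly to each standard Levi subgroup of relative semisimple rank one.
\end{enumerate}
Then $\Theta=\Theta(\wt G,\chi)$ is the Langlands quotient of $I(\chi)$.
\end{dfn}

For split $G$ this is the usual condition $\chi(\wt h_\alpha(\varpi^{n_\alpha}))=q^{-1}$ of \cite{KP,Gao1}. For the rank-one intertwining operators in the non-split case, see \cite{Mc}.

The long intertwining operator factors with any simple reflection last. So $\Theta$ embeds in the representation induced from a rank-one theta representation, for each Levi subgroup in (b). As $\chi$ is regular, these induced representations have only one exponent in common. Hence the Jacquet module $\Theta_U$ is irreducible, and the Jacquet modules of $\Theta$ for the Levi subgroups in (b) are theta representations.

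\subsection{Parahoric restriction}\label{S:para}
For $x\in A^\sigma$ put $\Theta_x=\Theta^{G_{x,0+}}$. By \cite[12.11]{BD}, this is a representation of $\widetilde\sG_x(k)$, where $\widetilde\sG_x$ is a central extension by $\mathbf G_m$ of the reductive quotient at $x$. The geometric class of $\theta_y$ differs from that of $\theta_0$ by $\pm B_Q(y,\cdot)/n$; see \cite{GaWe}. So its stabilizer in $W_x$ is $\{w:wy-y\in Y_{Q,n}\}$. The reflections in the coroots killed by $\theta_y$ generate $W_x\cap W[y]$.

Let $MN$ be a parabolic subgroup such that $T\subset M$ and the roots of $M$ include $\Phi_x$. Then
\begin{equation}\label{E:MP}
\Theta_x\simeq(\Theta_N)^{M_{x,0+}}
\end{equation}
by \cite[Proposition 6.7]{MP}, whose proof applies to tame covers.

An irreducible character of a finite reductive group is \emph{semisimple} if, up to sign, its Alvis--Curtis dual occurs in a Gelfand--Graev character. For split groups, the next result is essentially in \cite{KOW}.

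\begin{prop}\label{P:ss}
We have $\Theta_x=\bigoplus_{y\in\XX/W_x^\sigma}\pi_{x,y}$, where $\pi_{x,y}$ is an irreducible semisimple constituent of the principal series of $\theta_y$.
\end{prop}

\begin{proof}
By Mackey theory, all constituents of $\Theta_x$ lie in principal series. By \eqref{E:MP}, each $\theta_y$ occurs once in the Harish-Chandra restriction of $\Theta_x$ to the torus. This gives the decomposition, and $\pi_{x,y}$ corresponds to a linear character of the Hecke algebra of $\theta_y$. It is semisimple if that character is the index character on each simple reflection of $(W_x\cap W[y])^\sigma$. By \eqref{E:MP} we may therefore assume that $G$ has relative semisimple rank one.

Let $\lambda=\sum n_\alpha\alpha^\vee$, summed over the simple roots. Let $t\in Z(\wt T)$ lift $\lambda(\varpi)$. Consider the gallery in $A^\sigma$ from an alcove to its translate by $t^{-1}$. Each alcove carries a $\theta_y$-eigenline of pro-$p$ Iwahori fixed vectors, and adjacent lines are linked by averaging maps.

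Crossing a vertex $z$ and returning multiplies by a scalar $c_z$. Let $u_z$ be the order of a Sylow $p$-subgroup of $\widetilde\sG_z(k)$. By the quadratic relations of \cite{HL}, $c_z=u_z^{-1}$ if $z$ lies on no wall of $W[y]$. Otherwise $c_z=p_z^{\pm1}u_z^{-1}$, where $p_z>1$ is the Hecke parameter, and the sign is $+$ exactly when $\pi_{z,y}$ is semisimple.

The gallery crosses two vertices of the second kind. For $\mathrm{SL}_2$ over an extension of degree $f$ their parameters are $q^f,q^f$, and for $\mathrm{SU}_3$ they are $q^{3f},q^f$. In both cases the product is $q^{2\mathrm{ht}(\lambda)}$.

The forward averaging maps commute with the projection to $\Theta_U$, and the backward ones with the projection to $\Theta_{U^-}$. So $\prod c_z$ is the ratio of the scalars by which $t$ acts on these two modules. Its absolute value is $|\chi(t)|^{-2}\prod u_z^{-1}$. By (a), both signs are $+$.
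\end{proof}

\subsection{Fixed subspaces}\label{S:flat}
Fix $y$ and $a\in\Omega_y$. Let $\B=A^a$, and let $\Phi_\B$ be the set of roots that are constant on $\B$. Let $W_\B$ be the pointwise stabilizer of $\B$ in $W_{\rm a}$, and put $\WW=N_{W_{\rm a}}(\B)/W_\B$. The translations in $\WW$ are $\Lambda=(Y^{\sct})^a$, where $a$ acts through its linear part. Write $\WW_x$ for the stabilizer in $\WW$ of $x\in\B$.

The centralizer $W[y]^a$ embeds in $\WW$ and acts on $\B$ as a reflection group with alcove $C_y\cap\B$. Define the $\WW\rtimes\langle\sigma\rangle$-module
$$E_{y,a}=\C[\WW/W[y]^a].$$

\begin{lm}\label{L:flat}
\begin{enumerate}
\item[(i)] A root that is constant on $\B^\sigma$ lies in $\Phi_\B$. The system $\Phi_\B$ has type $\prod A_{d_i-1}$, its roots are integral on $\B$, and $a$ is a Coxeter element of $W_\B$. Moreover $d_i\mid n_\alpha$ on the $i$-th component.
\item[(ii)] There is a point $o\in\B\cap P^\sigma$ with $\WW_o\subset W[y]^a$.
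\end{enumerate}
\end{lm}

\begin{proof}
(i) Let $\Psi$ be the set of roots constant on $\B^\sigma$. The linear part of $a$ lies in the Weyl group of $\Psi$. Project to the span of $\Psi^\vee$, and take the alcove, for the walls of $W[y]$ with direction in $\Psi$, that contains the image of $C_y$. It is stable under $a$ and $\sigma$, and their unique common fixed point is interior.

This alcove has a $\sigma$-fixed vertex. The barycenter of its $a$-orbit must be the common fixed point. So $a$ permutes the vertices of each simplex factor transitively. Hence $\Psi$ has type $\prod A_{d_i-1}$, the element $a$ is a Coxeter element, and $\Psi=\Phi_\B$.

Such an element lies in no proper reflection subgroup. As $a\in W_x$ for $x\in\B$, the roots of $\Phi_\B$ are integral on $\B$. At the barycenter the simple roots of the alcove take the values $n_\alpha/d_i$ modulo $\Z$. Thus $d_i\mid n_\alpha$.

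(ii) We treat each irreducible factor of $\Phi$ separately. The choices are canonical, hence compatible with $\sigma$. Let $d$ be the order of $a$.

Suppose first that $d\mid n_\alpha$ for all roots. Let $o$ be the barycenter of the orbit $\langle a\rangle y$. Since $a^jy-y\in Y_{Q,n}$, we have $o\in P$. The vector $y-o$ is the barycenter of an alcove for the walls $\alpha\in n_\alpha\Z$, $\alpha\in\Phi_\B$. If $w\in W_{\rm a}$ preserves $\B$ and fixes $o$, then $wy-o$ is another such barycenter. After changing $w$ by an element of $W_\B$, we get $w\in W[y]$. Its commutator with $a$ lies in $W[y]$ and fixes $\B$ pointwise, so it is trivial.

By (i), the remaining cases have type $B_r$ or $C_r$, with $d=2$ and $n_\alpha\in\{m,2m\}$ for an odd $m$. Use the usual coordinates centered at $y$.
\begin{itemize}
\item In type $C_r$, $a$ is $x_1\mapsto m-x_1$. Take $o=(m/2,\dots,m/2)$. Its stabilizer in $W[y]$ has type $D_r$.
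\item In type $B_r$, the rank $r$ is even and $a$ is $x_i\mapsto m-x_{r+1-i}$. Take $o=(m,\dots,m,0,\dots,0)\in\B$. Its stabilizer has type $B_{r/2}\times B_{r/2}$.
\end{itemize}
In both cases the centralizer of $a$ in the stabilizer induces all signed permutations of the coordinates on $\B$.
\end{proof}

By (i), $\Phi_\B$ is the root system of a Levi factor $L$ of a rational parabolic subgroup. By \eqref{E:MP}, the representation $\pi_{x,y}$ is the same for all generic $x\in\B^\sigma$. Call it $\pi_{\B,y}$.

We recall a standard fact (\cite[\S3]{DLM1}, \cite{Bon}). Let $\theta$ be a character of a quasi-split torus in a finite reductive group with center $Z$. Let $R$ be the group of rational Weyl elements fixing $\theta$, modulo those in the reflection subgroup generated by the coroots that $\theta$ kills. There is an injection $a\mapsto\zeta_a$ of $R$ into the Frobenius-invariant characters of $\pi_0(Z)$, compatible with Levi subgroups. The classes of Whittaker data form a torsor under $H^1(k,Z)$. A generic constituent of the principal series is generic for exactly one orbit of $\bigcap_{a\in R}\ker\zeta_a$.

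Since $\theta_y$ kills no coroot of $L$, the representation $\pi_{\B,y}$ is generic. Let $f_{y,a}$ be the $\zeta_a$-equivariant function on Whittaker data that equals $1$ wherever $\pi_{\B,y}$ is generic. The character $\chi$ enters our formulas only through these functions, which are defined by finite groups of type $A$.

\section{Whittaker functionals}\label{S:Wh}

In this section $p$ is any prime not dividing $n$. An unramified generic character $\psi$ of $U$ induces a Whittaker datum $\mathfrak w_\rho$ of the reductive quotient at the hyperspecial point $\rho$. Transporting it by $G^{\sct}(F)$ gives a class of data $\mathfrak w_x$ at each point $x\in(\rho+Y^{\sct})^\sigma$.

\begin{lm}\label{L:Wh}
The restriction map from $\Wh(\Theta)$ to the space of $\mathfrak w_\rho$-Whittaker functionals of $\Theta_\rho$ is bijective.
\end{lm}

\begin{proof}
Restriction is a morphism between exact functors. For an unramified principal series both spaces have dimension $|\XX|$. The map is injective there, as one sees on the $G_{\rho,0+}$-fixed functions supported over the big cell of the finite group. Finally, $\Theta$ is a quotient of one such principal series and a subrepresentation of another.
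\end{proof}

Fix a rational parabolic subgroup with Levi factor $L$. For $x\in\AL_y\cap\B$ it allows us to restrict $\mathfrak w_x$ to $L$. Put
\begin{equation}\label{E:tau}
\tau_{y,a}=f_{y,a}(\mathfrak w_x|_L).
\end{equation}
Two such points $x$ differ by some $\lambda\in\Lambda^\sigma$, and $\lambda(\varpi)$ centralizes $L$. So $\tau_{y,a}$ does not depend on $x$. If there is no such $x$, put $\tau_{y,a}=1$.

\begin{proof}[Proof of Theorem \ref{T:2}]
For any $x\in A^\sigma$, the assignment $wy\mapsto w^{-1}x$ induces a bijection
\begin{equation}\label{E:swap}
W_x^\sigma\backslash W_{\rm a}^\sigma y\ \longleftrightarrow\ \Omega_y\backslash\big(W_{\rm a}^\sigma x\cap\wt{C_y}\big),
\end{equation}
where the orbit of $y$ is taken in $\XX$. Under it, $\pi_{x,wy}$ is conjugate to $\pi_{w^{-1}x,y}$. The group $R$ of a point of $\wt{C_y}$ is its stabilizer in $\Omega_y$.

Take $x=\rho$ and apply Lemma \ref{L:Wh}. If $x'$ lies on the boundary of $C_y$, the semisimple character $\pi_{x',y}$ is not generic. If $x'\in\AL_y$, it is generic for one orbit of $\bigcap_{a\in R}\ker\zeta_a$. By Rodier's heredity, every $f_{y,a}$ with $a\in R$ equals $1$ on that orbit. Hence $x'$ contributes $|R|^{-1}\sum_{a\in R}\tau_{y,a}$, which is $0$ or $1$. Summing over the orbits gives the formula.
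\end{proof}

\section{Semisimple characters on the nilpotent cone}\label{S:fin}

In \S\S\ref{S:fin}--\ref{S:proof}, $p$ is large. We fix an additive character $\psi_0$ of $F$ that is trivial on $\varpi O$ but not on $O$.

\subsection{Generalized Green functions}
Let $\sG$ be a connected reductive group over $k$ with $N$ positive roots. We identify unipotent and nilpotent elements by the logarithm. We use three facts.

\smallskip
(G1) (\cite[\S9]{Lus1}, \cite{Lus2}, \cite[\S3]{DLM2}.) The class functions on the nilpotent cone form an orthogonal sum of \emph{blocks}. A block comes from a Levi factor $\sL$ of a rational parabolic subgroup and a cuspidal local system on it, with characteristic function $f$. The group $\sW=N(\sL)/\sL$ is a Coxeter group; let $\vep$ be its sign character.

Each $w\in\sW$ gives a twisted pair $(\sL_w,f_w)$ and a function $\sQ_w=R_{\sL_w}^\sG f_w$, which depends only on the $\sigma$-conjugacy class of $w$. The projection of a function $\phi$ to the block is $|\sW|^{-1}\sum_w\phi^\flat(w)\sQ_w$, where
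$$\phi^\flat(w)=\langle\phi,\sQ_w\rangle/\langle f_w,f_w\rangle.$$
Alvis--Curtis duality multiplies $\sQ_w$ by $\vep(w)$, up to a constant sign.

We have $\sQ_w=\sum_\varphi\tilde\varphi(w\sigma)\mathsf X_\varphi$. The sum is over the $\sigma$-invariant irreducible characters $\varphi$ of $\sW$, with chosen extensions $\tilde\varphi$. Here $\mathsf X_\varphi$ is the characteristic function of the intersection complex given by the generalized Springer correspondence. The trivial character corresponds to the induced class, and $\vep$ to the class containing the support of $f$.

We call a block \emph{regular} if $f$ is supported on the regular class of $\sL$. Then $\sL$ has type $A$, and $f$ transforms by a character $\zeta$ of $\pi_0Z(\sL)$. This $\zeta$ is \emph{cuspidal}: it factors through $\pi_0Z(\mathsf M)$ for no proper Levi subgroup $\mathsf M$ of $\sL$. For regular nilpotent $\xi$, the value $\sQ_w(\xi)$ is independent of $w$, and it is zero for non-regular blocks.

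\smallskip
(G2) (\cite[Chapter 6]{Let}.) For a class function $\phi$ on the whole Lie algebra, let $\FF\phi$ be the restriction to nilpotent $\eta$ of $\sum_\xi\phi(\xi)\psi_0(\langle\xi,\eta\rangle)$. Write $\phi\sim\phi'$ if $\FF\phi=\FF\phi'$. Then
$$\FF\sQ_w=\gamma\,q^N\vep(w)\sQ_w,\qquad R_{\sL_w}^\sG\big(f_w(\cdot-\xi)\big)\sim\sQ_w$$
for every rational $\xi$ in the center of $\mathrm{Lie}\,\sL_w$. The constant $\gamma\ne0$ depends only on the cuspidal datum.

\smallskip
(G3) Let $\xi$ be regular nilpotent, with Gelfand--Graev character $\Gamma_\xi$ and Kostant slice $\mathfrak s_\xi$. Frobenius reciprocity and Kostant's theorem give
$$\langle\FF\phi,\Gamma_\xi\rangle=q^N\sum_{\eta\in\mathfrak s_\xi(k)}\phi(\eta).$$

For nilpotent $\xi$, let $b(\xi)$ be the dimension of its Springer fiber. Put
$$\sS_w(\xi)=q^{-b(\xi)}\sum_\varphi\tilde\varphi(w\sigma)\mathsf X_\varphi(\xi),$$
where now $\varphi$ runs only over the characters attached to the class of $\xi$ itself. In the principal block, this is the normalized trace of $w\Fr$ on the top cohomology of the Springer fiber.

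\subsection{The decomposition of $\pi_{x,y}$}
Through $\xi\mapsto\Gamma_\xi$ we regard $f_{y,a}$ as a function on regular nilpotent elements. It is cuspidal by Lemma \ref{L:flat}(i). For $x\in\B^\sigma$ it defines a regular block at $x$, with $\sW=\WW_x$ and Green functions $\sQ^{y,a}_w$. Put $N_x=|\Phi_x|/2$.

\begin{prop}\label{P:finite}
Let $x\in\wt{C_y}\cap A^\sigma$. Let $R$ be its stabilizer in $\Omega_y$, and put $W^0=W_x\cap W[y]$. Then
$$q^{N_x}\FF^{-1}\pi_{x,y}=\frac1{|R|}\sum_{a\in R}\frac1{|(W^0)^a|}\sum_{w\in(W^0)^a}\vep(w)\sQ_w^{y,a}.$$
\end{prop}

\begin{proof}
Put $\sG=\widetilde\sG_x$ and $\pi=\pi_{x,y}$. The dual of $\pi$ is $\mathsf e\Gamma$, where $\Gamma$ is a Gelfand--Graev character and $\mathsf e$ is the projection to the rational Lusztig series of $\theta_y$. We also write $\mathsf e$ for the corresponding projection on any Levi subgroup. It commutes with Lusztig induction. By (G1)--(G3), $\Gamma$ has components only in regular blocks. In such a block, $\Gamma^\flat(w)$ is proportional to $\vep(w)/\|f_w\|^2$.

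Fix a regular block $(\sL,\zeta)$. Let $\Gamma_w^\zeta$ be the $\zeta$-isotypic part of a Gelfand--Graev character of $\sL_w$. The $\zeta$-isotypic unipotently supported functions on $\sL_w$ form the line spanned by $f_w$, and this line contains $\Gamma_w^\zeta\neq0$. So the unipotent part of $\mathsf ef_w$ is $\lambda(w)f_w$, where
$$\lambda(w)=\|\mathsf e\Gamma_w^\zeta\|^2/\|\Gamma_w^\zeta\|^2.$$
By (G2) and (G3), $\|\Gamma_w^\zeta\|^2$ is proportional to $1/\|f_w\|^2$. Hence the unipotent part of $\mathsf e\Gamma$ also lies in the regular blocks, with coefficients proportional to $\vep(w)\|\mathsf e\Gamma_w^\zeta\|^2$. Duality and $\FF^{-1}$ each contribute one more factor $\vep$. The same description therefore holds for $\phi=q^{N_x}\FF^{-1}\pi$.

Next we compute $\|\mathsf e\Gamma_w^\zeta\|^2$. A Gelfand--Graev character has one constituent in each rational series. The constituent with label $t$ has a nonzero $\zeta$-part exactly when $\zeta$ lies in the component group of the centralizer of $t$. As $\zeta$ is cuspidal, this means that in each factor $A_{d-1}$ the eigenvalues of $t$ form a coset of $\mu_d$. Call such $t$ \emph{barycentric}. Its component group is then the whole dual of $\pi_0Z(\sL)$. So the $\zeta$-part has squared norm $1/z$, where $z=|H^1(k,Z(\sL))|$.

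Choose a regular embedding of $\sG$ and an extension $\theta'$ of $\theta_y$. Its stabilizer in $W_x$ is $W^0$. Let $\mathcal P$ be the set of barycentric orbits of the Weyl group of $\sL$ in $W_x\theta'$. The barycentric series of $\sL_w$ retained by $\mathsf e$ are the points of $\mathcal P^{w\sigma}$ modulo central twisting. That twisting is an action of $R$ with stabilizers of order $z$. Therefore
$$\|\mathsf e\Gamma_w^\zeta\|^2=|\mathcal P^{w\sigma}|/|R|.$$

This vanishes unless $\zeta=\zeta_a$ for some $a\in R$. In that case we may take for $\sL$ the Levi subgroup of $\B=A^a$, and $f=f_{y,a}$. Suppose that $v\theta'$ is barycentric. The Coxeter element of $\sL$ attached to it and to $\zeta$, conjugated by $v^{-1}$, lies in $W^0a$ and preserves a chamber of $W^0$. So it is $W^0$-conjugate to $a$. It follows that $\mathcal P=\WW_x/(W^0)^a$.

Thus $\phi^\flat(w)=c\,\vep(w)|\mathcal P^{w\sigma}|/|R|$ for a constant $c$, and it remains to show that $c=1$. The value $\phi^\flat(1)$ can be computed after Harish-Chandra restriction to $\sL$. The restriction of $\Gamma$ is a Gelfand--Graev character \cite[Theorem 2.9]{DLM1}. So the restriction of $\pi$ has $z|\mathcal P^\sigma|/|R|$ barycentric constituents. By the argument above they all have the same coefficient along $f$. One of them is $\pi_{\B,y}$. By (G3) and the definition of $f_{y,a}$, it contributes $1/z$ to $\phi^\flat(1)$. Hence $c=1$.
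\end{proof}

\section{Homogeneous nilpotent distributions}\label{S:hom}

This section concerns only the linear group. We replace $G$ by $G^{\sct}$, so that $Y=Y^{\sct}$, and we identify its Lie algebra $\g$ with the dual by the Killing form. Orbits carry the Liouville measures attached to $\psi_0$, as in \cite{MW}. A \emph{nilpotent distribution} is a combination $J=\sum c(e)\mu_e$ of nilpotent orbital integrals.

\subsection{Reduction to finite groups}
Let $\sG_x$ be the reductive quotient at $x$. For an invariant distribution $J$, define a class function on $\g_{x,0}/\g_{x,0+}$ by
$$M_x(J)(\xi)=q^{N_x}J(1_{\xi+\g_{x,0+}}).$$
We use two results of DeBacker, which also hold for the endoscopic groups below.

\smallskip
(D1) (\cite[\S5]{DeB2}.) Up to conjugacy, every nilpotent $e$ lies in an $\mathfrak{sl}_2$-triple inside $\g_{x,0}$ for some $x\in A^\sigma$. Every nilpotent element at $x$ is the reduction $\bar e$ of such an $e$. The orbit of $e$ meets $e+\g_{x,0+}$ in $G_{x,0+}\cdot e$. Any other nilpotent orbit meeting this coset has $e$ in its closure.

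\smallskip
The images of $\g_{x,0}$ and $\g_{x,0+}$ in $\g/\g^e$ are dual lattices. So $G_{x,0+}\cdot e$ has volume $q^{b(\bar e)-N_x}$. Consequently
\begin{equation}\label{E:lead}
c(e)=q^{-b(\bar e)}M_x(J)(\bar e)
\end{equation}
whenever $J$ is nilpotent and $c$ vanishes on all orbits larger than that of $e$. In particular, a nilpotent distribution is determined by the functions $M_x(J)$.

\smallskip
(D2) (\cite[Theorem 2.1.5]{DeB1}.) If $J$ is supported on $\bigcup_x\g_{x,0}$, then there is a nilpotent distribution $J^\natural$ that agrees with $J$ on every $C_c(\g/\g_{x,0})$. Here $x$ runs over the building.

\smallskip
It follows that $M_x(J^\natural)\sim M_x(J)$. It also follows that $J^\natural(\phi_t)=J(\phi_t)$ for any test function $\phi$ and small $t$, where $\phi_t(X)=\phi(tX)$.

\subsection{The grading}
Fix $\B$ and $f=f_{y,a}$, and write $\zeta=\zeta_a$ and $\ZZ=\pi_0Z(L)$. By (G1), each wall in $\B$ carries a reflection of $\WW$. So $\WW$ is an affine Coxeter group, acting simply transitively on the facets that are open in $\B$.

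Call $s\in\mathrm{Hom}(Y,\C^\times)$ \emph{barycentric} if $s(\alpha^\vee)$ is a nontrivial $d_i$-th root of unity for each root $\alpha$ in the $i$-th component of $\Phi_\B$. The restriction of $s$ to $\Z\Phi_\B^\vee$ is then unique up to $W_\B$, and its stabilizer is $\prod\Z/d_i$. The pairing $(u,\mu)\mapsto s(u\mu-\mu)$ identifies this stabilizer with the dual of the coweight lattice of $\Phi_\B$ modulo $\Z\Phi_\B^\vee$. This has two consequences.
\begin{itemize}
\item The map $s\mapsto s|_\Lambda$ is a bijection from the $W_\B$-classes of barycentric elements to the characters of $\Lambda$.
\item Write $s=\exp(2\pi i\tilde s)$, and let $A_s$ be the stabilizer of $s$ in $W_\B$. Then $u\mapsto(u\tilde s-\tilde s)|_{Z(L)}$ is an isomorphism $A_s\simeq X^*(\ZZ)$.
\end{itemize}

Put $\Phi_s=\{\alpha:s(\alpha^\vee)=1\}$. Let $s_0$ be a barycentric element for which $|\Phi_{s_0}|$ is maximal. Step 6 below shows that its $W_\B$-class is unique. For a character $\kappa$ of $\Lambda$, define
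$$d(\kappa)=|\Phi|-|\Phi_s|,\qquad\text{where $s$ is barycentric and }s|_\Lambda=\kappa\cdot s_0|_\Lambda .$$
Let $E_{y,a}^D$ be the sum of the $\kappa$-eigenspaces of $\Lambda$ in $E_{y,a}$ with $d(\kappa)=D$. For $a=1$ we simply have $d(\kappa)=\#\{\alpha:\kappa(\alpha^\vee)\neq1\}$.

For a finite-dimensional $\WW\rtimes\langle\sigma\rangle$-module $E$ and $x\in A^\sigma$, put
\begin{equation}\label{E:sys}
M_x(E)=\sum_{\B'}\frac1{|\WW'_x|}\sum_{w\in\WW'_x}\vep(w)\,\tr(w\sigma\,|\,E')\,\sQ'_w .
\end{equation}
Here $\B'$ runs over the $W_{\rm a}^\sigma$-translates of $\B$ containing $x$, modulo $W_x^\sigma$. A prime denotes transport of $(\B,f,E)$. This is well defined because $\WW^\sigma$ fixes $f$. For $e$ and $x$ as in (D1), put
\begin{equation}\label{E:pair}
[E:e]=\sum_{\B'}\frac1{|\WW'_x|}\sum_{w\in\WW'_x}\vep(w)\,\tr(w\sigma\,|\,E')\,\sS'_w(\bar e).
\end{equation}

\subsection{Homogeneity}
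Let $o$ be as in Lemma \ref{L:flat}, so that $\WW=\Lambda\rtimes\WW_o$. Suppose that the $\WW_o$-orbit of $\kappa$ is $\sigma$-stable. Let $E_\kappa$ be the module whose basis is this orbit, on which $\Lambda$ acts by the characters and $\WW_o\rtimes\langle\sigma\rangle$ acts by permutations.

\begin{prop}\label{P:hom}
There is a nilpotent distribution $J_\kappa$ with $M_x(J_\kappa)=M_x(E_\kappa)$ for all $x$. It involves only orbits of dimension $d(\kappa)$, and its coefficient at such an orbit is $[E_\kappa:e]$.
\end{prop}

We use endoscopic transfer in the following form \cite{Wal1,Wal3,Ngo}. Let $H$ be an endoscopic group attached to $s$, and fix a Kostant section of $\g$. Each $\phi\in C_c^\infty(\g)$ has a transfer $\phi^H$ such that, for all $G$-regular $X_H$,
\begin{equation}\label{E:transfer}
SO_{X_H}(\phi^H)=\sum_X\langle\mathrm{inv}(X,X^\sharp),s\rangle\,O_X(\phi).
\end{equation}
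Here $X$ runs over the rational classes matching $X_H$, and $X^\sharp$ is the matching point of the Kostant section. This form of the transfer factor is Kottwitz's theorem \cite{Kot}. Other sign conventions replace $s$ by $s^{-1}$, which does not affect the argument.

\begin{proof}
After conjugating by the adjoint torus we may assume $o=0$. Choose a regular nilpotent $e_L\in\mathrm{Lie}\,L$, lying in an integral $\mathfrak{sl}_2$-triple, with $f(\bar e_L)=1$. Choose an integral Kostant section of $\g$ through a regular nilpotent $e_0$ with $\sQ_1(\bar e_0)=1$.

\smallskip
\emph{Step 1: an extension of $\zeta$.} Let $\mathcal N$ be the centralizer of the triple in $N_G(L)(\breve F)$. Then $\mathcal N/Z(L)^\circ(\breve O)$ is a central extension of $\WW$ by $\ZZ$.

For $x\in\B$, Lusztig's normalization of the $\WW_x$-action on the induced complex \cite[Theorem 9.2]{Lus1} amounts to an extension of $\zeta$ to the preimage of $\WW_x$. These extensions are canonical and compatible with Levi subgroups. Each Coxeter relation of $\WW$ holds in some $\WW_x$. Hence they glue to an $\Fr$-invariant character $\tilde\zeta$ of $\mathcal N$. By the construction of the twisted cuspidal functions,
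\begin{equation}\label{E:fw}
f_w(\Ad(g)\bar e_L)=\tilde\zeta(\nu)
\end{equation}
whenever $g\in\sG_x(\bar k)$ and $g^{-1}\Fr(g)$ is the reduction of an element $\nu\in\mathcal N$ lying over $w$.

\smallskip
\emph{Step 2: the endoscopic groups.} Let $s$ be barycentric. A homomorphism $\iota$ from the inertia group $I$ to $A_s$ twists $T$ into a torus $S\supset Z(L)$ over $\breve F$. Compose $s$ with the Kottwitz homomorphism $S(\breve F)\to Y_I$, and restrict to $Z(L)(\breve F)$. This gives a character $s^\natural$, trivial on $Z(L)^\circ(\breve O)$ and equal to $s$ on $\Lambda$.

Since $A_s\simeq X^*(\ZZ)$, there is a unique $\iota$ with $s^\natural|_\ZZ=\zeta$. As $\zeta$ is cuspidal, $\iota(I)$ is generated by a Coxeter element of $W_\B$. Now $s^\natural\tilde\zeta^{-1}$ is a character $\delta\cdot s|_\Lambda$ of $\Lambda$. Here $\delta$ is independent of $s$ and invariant under $\WW_o$ and $\sigma$. Choose $s$ so that
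$$\delta\cdot s|_\Lambda=\kappa.$$

Let $\Sigma$ be the set of $w\in N_W(W_\B)$ such that $w\sigma$ fixes $s$. Then
$$A_s\backslash\Sigma=\{w\in\WW_o:w\sigma\text{ fixes }\kappa\}.$$
Fix a lift of Frobenius to the Galois group. For $w\in\Sigma$, letting it act by $w\sigma$ extends $\iota$ to a Galois action, because $\zeta$ is $\Fr$-invariant and $\iota$ is unique. We obtain an $F$-torus $S_w$ and an endoscopic group $H\supset S_w$ with roots $\Phi_s$.

Since $\Phi_s\cap\Phi_\B=\emptyset$, inertia preserves a positive system of $\Phi_s$. So over $\breve F$ a maximal split torus of $H$ has cocharacter lattice $\Lambda$, and its Weyl group is $W_H=W(\Phi_s)^I$. The group $H$ depends only on the coset $W_Hw\subset\Sigma$.

As $q$ is large, we can choose $X_w\in\Lambda\otimes\breve O$ with $\Fr(X_w)=w^{-1}X_w$, such that $\alpha(X_w)$ is a unit for all $\alpha\notin\Phi_\B$. We take $X_w$ to depend only on $A_sw$. It is a rational element of $\mathrm{Lie}\,S_w$ that is regular for $H$. Put
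$$J^w(\phi)=SO_{X_w}(\phi^H),\qquad J=\frac1{|\Sigma|}\sum_{w\in\Sigma}\vep(w)J^w,\qquad J_\kappa=J^\natural.$$
The distribution $J^w$ is the limit of \eqref{E:transfer} as $X_H\to X_w$. It is invariant, and it is supported on the elements having the same invariants as $X_w$.

\smallskip
\emph{Step 3: homogeneity.} Fix a coset $W_Hw_1\subset\Sigma$ and a point $z$ in the building of $H$. Let $W_z\subset W_H$ be the Weyl group at $z$. Let $b\in W_Hw_1\sigma$ be the Frobenius action for a quasi-split torus.

The function $q^{-N_z}M_z(SO_{X_w})$ is supported on the rational elements that are geometrically conjugate to some $v\bar X_w$ with $v\in W_H$. The stable class meets each corresponding coset in one $H_{z,0+}$-orbit, of volume $q^{-N_z}$. By (G2),
$$M_z(SO_{X_w})\sim\frac1{|W_z|}\sum_{v,w'}\sQ_{w'},$$
summed over $v\in W_H$ and $w'\in W_z$ with $vw\sigma v^{-1}=w'b$. Here $\sQ_{w'}$ is an ordinary Green function.

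The average of $\vep(w')\sQ_{w'}$ over $W_z$ is $q^{N_z}$ times the characteristic function of $0$. So (D1) gives
$$\Big(\sum_{w\in W_Hw_1}\vep(w)SO_{X_w}\Big)^\natural=\pm|W_H|\,\delta_0,$$
where $\delta_0$ is the Dirac distribution. Put $D=|\Phi|-|\Phi_s|$. The transfer factor is invariant under scaling by a square $t$. Hence $|t|^{-D/2}(\phi^H)_t$ is a transfer of $\phi_t$. By (D2), $J^\natural(\phi_t)$ is proportional to $|t|^{-D/2}$ for small squares $t$. So $J^\natural$ involves only orbits of dimension $D$.

\smallskip
\emph{Step 4: the support of $M_x(J)$.} Suppose $M_x(J^w)(\xi)\ne0$. Geometrically, the semisimple part of $\xi$ is conjugate to $v\bar X_w$ for some $v\in W$. Its centralizer has root system $\Phi_x\cap v\Phi_\B$. In type $A$ this is a Levi subsystem of $v\Phi_\B$, and the nilpotent part of $\xi$ is regular in some Levi subgroup $\mathsf M$ of the centralizer.

By \eqref{E:transfer}, $M_x(J^w)$ transforms under $(\sG_x/Z(G))(k)$ by the character $\zeta$ of $H^1(k,Z(G))$. Lang's theorem, applied to the connected centralizer of $\xi$, shows that $\zeta$ is trivial on $Z(G)\cap Z(\mathsf M)^\circ$. By cuspidality, $\mathsf M$ has root system $v\Phi_\B$. Thus $\xi$ is regular, and $x$ lies on $\B'=v(\B+\mu)$ for some $\mu\in P$.

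By Hensel's lemma, the coset $\xi+\g_{x,0+}$ consists of regular elements. Those with prescribed invariants near the invariants of $X_w$ form one $G_{x,0+}$-orbit, of volume $q^{-N_x}$. Let $X$ be an element of the coset with the invariants of $X_w$. Over $\mathrm{Lie}\,S_w$ the regular centralizer maps canonically to $S_w$, and the class of an $S_w$-torsor is locally constant in families. Therefore
\begin{equation}\label{E:val}
M_x(J^w)(\xi)=\langle\mathrm{inv}(X,X^\sharp),s\rangle,
\end{equation}
where the invariant lies in $H^1(F,Z(L)_w)$ and $Z(L)_w\subset S_w$.

This pairing is the cup product with the cocycle $\gamma\mapsto(\gamma\tilde s-\tilde s)|_{Z(L)}$. Replacing $w$ by $uw$, with $u\in A_s$, adds the unramified cocycle whose value at Frobenius is $u\tilde s-\tilde s\in X^*(\ZZ)$. Every unramified class occurs equally often. By Tate duality, the average of \eqref{E:val} over $A_sw$ vanishes unless the image of the invariant in $H^1(F,\ZZ)$ is unramified. In that case \eqref{E:val} is constant on $A_sw$.

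The image is unramified exactly when $X$ is $G(\breve F)$-conjugate to $X_w+e_L$, that is, when $\mu\in Y+(P\cap\B)$. Then $\B'$ is $W_{\rm a}$-conjugate to $\B$. Since the block at $x$ is rational, we may move $\B'$ by $W_x$ so that it has a $\sigma$-stable open facet. Two $\sigma$-stable facets that are conjugate under $W_{\rm a}$ are conjugate under $W_{\rm a}^\sigma$. So $\B'$ is one of the translates in \eqref{E:sys}. By invariance it suffices to treat $\B'=\B$.

\smallskip
\emph{Step 5: the values.} Let $x\in\B^\sigma$. The relevant geometric classes are those of $v\bar X_w+\bar e_L$, where $v\in\WW_o$ is taken modulo the linear part of $\WW_x$. Such a class is rational exactly when there is $w'\in\WW_x$ with
$$w'\sigma=t_\lambda\cdot vw\sigma v^{-1}$$
for some translation $t_\lambda$, $\lambda\in\Lambda$.

By Lang's theorem, its rational points lift to elements $X=\Ad(g)(vX_w+e_L)$, with $g$ in the parahoric subgroup over $\breve F$ and $\nu'=g^{-1}\Fr(g)\in\mathcal N$ over $w'$. In the same way $X^\sharp$ gives an element $\nu_0$ over $w$, at the point $0$.

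By (G2) and (G3), the value of $R_{\sL_w}(f_w(\cdot-\bar X_w))$ at the reduction of $X^\sharp$ is $\sQ_w(\bar e_0)=1$. So $\tilde\zeta(\nu_0)=1$ by \eqref{E:fw}. If $\dot v\in\mathcal N$ lifts $v$, then \eqref{E:val} equals
$$s^\natural\big(\dot v^{-1}\nu'\,\Fr(\dot v)\,\nu_0^{-1}\big)=\kappa(v^{-1}\lambda)\,\tilde\zeta(\nu').$$
By \eqref{E:fw} and (G2), the restriction of $M_x(J^w)$ to this geometric class is therefore
$$\kappa(v^{-1}\lambda)\,R_{\sL_{w'}}\big(f_{w'}(\cdot-v\bar X_w)\big)\ \sim\ \kappa(v^{-1}\lambda)\,\sQ_{w'}.$$
Summing over $v$ and $w$ gives the formula for the induced character $\tr(w'\sigma\,|\,E_\kappa)$. Hence $M_x(J_\kappa)=M_x(E_\kappa)$.

\smallskip
\emph{Step 6: the dimension is $d(\kappa)$.} The character $\delta$ is defined over $\breve F$. To identify it we may therefore assume that $G$ is split, so that the steps above apply to every $\kappa$. Let $D_L$ be the dimension of the $G$-orbit of $e_L$.

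If $\kappa=1$, only the sign characters of the groups $\WW_x$ occur in \eqref{E:sys}. By (G1) and \eqref{E:lead}, the dimension in Step 3 is at most $D_L$. If $\kappa\neq1$, some reflection acts nontrivially on $E_\kappa$. For $x$ generic on its wall, $M_x(E_\kappa)$ is nonzero on the regular class. By (D1), the dimension then exceeds $D_L$.

So $|\Phi_s|$ is maximal only for the class with $\delta\cdot s|_\Lambda=1$. This proves that $s_0$ is unique, that $\delta^{-1}=s_0|_\Lambda$, and that $D=d(\kappa)$.

\smallskip
\emph{Step 7: the coefficients.} Let the orbit of $e$ have dimension $d(\kappa)$. A class at $x$ strictly above that of $\bar e$ lifts to an orbit of larger dimension. By (D1), $M_x(J_\kappa)$ vanishes on it. By triangularity, no $\mathsf X_\varphi$ attached to such a class occurs in $M_x(J_\kappa)$. So \eqref{E:lead} equals $[E_\kappa:e]$.
\end{proof}

\section{The local character expansion}\label{S:proof}

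\begin{proof}[Proof of Theorem \ref{T:1}]
Let $J_\Theta=\sum c_\Theta(e)\mu_e$. Since $\Theta$ has depth zero, its expansion is valid on all topologically nilpotent elements. This is \cite[Theorem 3.5.2]{DeB1}. Its proof involves only pro-$p$ subgroups, so it applies to tame covers; compare \cite[\S2]{KOW}. Evaluating the expansion on nilpotent cosets gives
$$M_x(J_\Theta)=q^{N_x}\FF^{-1}\Theta_x.$$

Combine Propositions \ref{P:ss} and \ref{P:finite} with \eqref{E:swap}. We obtain
$$M_x(J_\Theta)=\frac1{|\Omega|}\sum_{y\in\YY}\sum_{a\in\Omega_y}\ \sum_{x'}\frac1{|W_{x'}\cap W[y]^a|}\sum_{w\in W_{x'}\cap W[y]^a}\vep(w)\sQ^{y,a}_w .$$
Here $x'$ runs over $W_{\rm a}^\sigma x\cap\wt{C_y}\cap A^a$, and each function is transported from $x'$ to $x$.

The set $\wt{C_y}\cap\B$ is a fundamental domain for $W[y]^a$ on $\B$. So for $x''\in\B^\sigma$, the $\sigma$-stable orbits of $\WW_{x''}$ on $\WW/W[y]^a$ correspond to the points of $\WW^\sigma x''\cap\wt{C_y}$. By Mackey's formula, the sum over $x'$ is $M_x(E_{y,a})$.

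By Lemma \ref{L:flat}(ii), $W[y]^a=\Lambda'\rtimes\WW_o$ for a sublattice $\Lambda'$ of finite index in $\Lambda$. Thus $E_{y,a}=\C[\Lambda/\Lambda']$, with $\WW_o$ and $\sigma$ acting linearly. It decomposes according to the $\WW_o$-orbits of characters $\kappa$ of $\Lambda/\Lambda'$. The orbits that are not $\sigma$-stable have trace zero on $\WW\sigma$. The others give the modules $E_\kappa$. By (D1),
$$J_\Theta=\frac1{|\Omega|}\sum_{y}\sum_a\sum_\kappa J_\kappa,$$
and the formula follows from Proposition \ref{P:hom}.

Let $J^D$ be the part of $J_\Theta$ of dimension $D$, and let $x$ lie in an open alcove. Only $a=1$ contributes at $x$. So $M_x(J^D)(0)$ is $|\YY|/|\Omega|$ times the number of $\sigma$-invariant characters $\kappa$ of $Y^{\sct}/Y_{Q,n}^{\sct}$ with $d(\kappa)=D$. If there is such a character, then $J^D\ne0$. Conversely, let $D$ be maximal with $J^D\neq0$. The coefficients of $J^D$ are dimensions by \cite{Pat}, and every nilpotent orbit meets $\g_{x,0+}$. Hence $M_x(J^D)(0)>0$.
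\end{proof}

\begin{eg}
Consider the $4$-fold cover of $\mathrm{Sp}_4$ with $Q=1$ on short coroots. Here $Y=\Z^2$ and $|\Omega|=2$. For $a=1$, the orbits of characters are those of $(1,1)$, $(-1,-1)$, $(1,-1)$ and $(i,i)$. Their degrees are $0$, $4$, $6$ and $6$. For $a\ne1$ we have $\B=\{x_1=1\}$ and $\Lambda/\Lambda'=\Z/2$, with degrees $4$ and $6$.

The subregular orbits correspond to the seven binary quadratic forms over $F$. At $x=0$ and at $x=(1,\frac12)$ the formula gives $(1\pm1)/2$, and at $x=(\frac12,\frac12)$ it gives $1$. The result is that exactly one form of each discriminant supports a functional, which is unique up to scalars. The four minimal orbits have coefficients $\frac12,\frac12,\frac12,-\frac12$, of which the last two come from $a\neq1$. Finally, $c_\Theta(0)=\frac12$.
\end{eg}

\section{Distinguished theta representations}\label{S:dist}

We prove Theorem \ref{T:3}, for any $p\nmid n$. Here $\YY=\{0\}$, and we write $\AL=\AL_0$.

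The integral points $t$ of the adjoint torus act on $\wt G$ by \cite[\S4]{BD}. The element $t$ twists $\chi$ by the character $\lambda\mapsto(\varpi,B_Q(\lambda,\cdot)(t))_n^{\pm1}$ of $\Omega$. Every character arises in this way, because $B_Q(\lambda,\cdot)/n$ lies in the root lattice only for $\lambda\in Y_{Q,n}^{\sct}$. So twisting $\chi$ is the same as changing the Whittaker datum. By \S\ref{S:Wh} we have three rules.
\begin{itemize}
\item A free $\Omega$-orbit in $\AL$ always contributes $1$.
\item An orbit with stabilizer $R$ contributes $1$ for $|\Omega|/|R|$ twists, and $0$ for the others.
\item If $\tau_{0,a}\ne1$, then no point fixed by $a$ contributes.
\end{itemize}

Let $\beta$ be the highest root and put $\ell=n-h$. Suppose that $n_\alpha=n$ for all roots. Then $\AL$ consists of the points $\rho+\lambda$, where $\lambda\in Y^\sigma$ is dominant and $\beta(\lambda)\le\ell$. It is empty for $\ell<0$ and a single point for $\ell=0,1$. For $\ell\ge2$ it contains $\lambda=0$ and $\lambda=\beta^\vee$.

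\subsection{The simply-laced case}
Here $\Omega$ is the $n$-torsion of $(P/Y)^\sigma$. It permutes the coordinates $\ell-\beta(\lambda)$ and $\alpha_i(\lambda)$ through automorphisms of the affine diagram, and it acts freely on the special nodes. For $\ell=0,1$ we get exactly one twist.

For $\ell\ge2$ the orbit of $0$ is free. If $\beta^\vee$ lies in a second free orbit, the dimension is at least $2$. The affine diagrams show that this fails only in the following cases.

\smallskip
\emph{Type $A_1$ with $\ell=2$ or $4$.} We have $|\Omega|=2$. There is one free orbit, and for $\ell=4$ also one fixed point. This gives two twists and one twist respectively.

\smallskip
\emph{Split type $A_2$ with $\ell=3$.} We have $|\Omega|=3$, with one free orbit and one fixed point. This gives two twists.

\smallskip
\emph{Types $D_r$ and ${}^2D_r$ with $r\ge3$ and $\ell=2$.} The group $\Omega$ contains the involution
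$$a(\lambda)=(2-\lambda_1,\lambda_2,\dots,\lambda_{r-1},-\lambda_r).$$
The points outside the orbit of $0$ are $(1^{2j},0,\dots,0)$ with $0<2j<r$, and $a$ fixes all of them. So the dimension is $1$ when $\tau_{0,a}=-1$, which happens for half of the twists. Except for split $D_4$, the point with $j=1$ has stabilizer $\langle a\rangle$, and it contributes when $\tau_{0,a}=1$. For split $D_4$ it is the only extra point, and it is fixed by all of $\Omega\simeq(\Z/2)^2$. Then three twists are distinguished.

\subsection{The $B_r$ and $C_r$ cases}\label{S:BC}
If $n$ is odd, then $Y_{Q,n}=nY$ and $\Omega=1$. As $h=2r$, we get $n=2r+1$. Now let $n=2m$.

In type $C_r$, the set $\AL$ consists of the sequences $x_1>\dots>x_r>0$ in $\frac12+\Z$ with $x_1+x_2<m$. The group $\Omega$ is generated by $x_1\mapsto m-x_1$. There are $\binom{\lfloor m/2\rfloor}r$ free orbits. There are $\binom{(m-1)/2}{r-1}$ fixed points if $m$ is odd, and none otherwise. Hence $m=2r-1$, $2r$ or $2r+1$, with $1$, $2$ and $1$ twists respectively.

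In type $B_r$ with $r\ge3$, the set $\AL$ consists of the $r$-element subsets $S\subset\{1,\dots,m-1\}$ whose sum is congruent to $r(r+1)/2$ modulo $2$. The group $\Omega$ is trivial if $rm$ is odd, and is generated by $S\mapsto m-S$ otherwise.
\begin{itemize}
\item For $m\le r$ the set is empty. For $m=r+1$ it is a single point, which gives one twist.
\item For $m\ge r+3$, the subsets $\{1,\dots,r\}$ and $\{1,\dots,r-1,r+2\}$ lie in distinct free orbits.
\item For $m=r+2$ and odd $r$, there are $(r+1)/2\ge2$ free orbits.
\item For $m=r+2$ and even $r$, there are $r/2+1$ points, of which at most one is fixed. So there are at least two free orbits unless $r=4$.
\end{itemize}

For $r=4$ and $n=12$ there is one free orbit and the fixed point $\{1,2,4,5\}$. Exactly one of the two twists is distinguished. This fixed point is counted as a free orbit in \cite[\S6.2]{Gao1}. It is not free, since
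$$(1,2,4,5)-(-5,-4,-2,-1)=(6,6,6,6)\in Y_{Q,n}.$$

\subsection{The $F_4$ and $G_2$ cases}
Here $\Omega=1$. Put $j=2$ for $F_4$ and $j=3$ for $G_2$. If $j\nmid n$, then $n_\alpha=n$ for all roots. As $j\mid h$, we get $n=h+1$, which is $13$ and $7$ respectively.

Let $n=jm$. Then $\AL$ consists of the strictly dominant coweights on which the highest short root is less than $m$. That root has height $8$ for $F_4$ and $3$ for $G_2$, and it contains a simple root with coefficient $1$. So $|\AL|=1$ exactly for $m=9$ and $m=4$ respectively. This completes the proof of Theorem \ref{T:3}.

\end{document}
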